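\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cut}{cut}
\newcommand{\sm}{\smallsetminus}
\newcommand{\se}{\subseteq}
\newcommand{\Z}{\mathbb Z}

\title[Vertex-transitive graphs of every connectivity]{A characterisation of large vertex-transitive finite graphs of every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurkofka and Planken listed the quasi-4-connected vertex-transitive finite graphs that have a non-trivial 4-separation. We find the corresponding list for every~$k$. It covers all graphs on more than $2k$ vertices, apart from finitely many exceptions in total, and the bound $2k$ is sharp up to an additive constant. For $k=5$ we give the complete list.
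\end{abstract}
\maketitle

\section{Introduction}

This paper is about the following problem. All graphs are finite.

\begin{problem}\label{prob}
For every $k$, list the quasi-$k$-connected vertex-transitive graphs that have a non-trivial $k$-separation.
\end{problem}

A \emph{$k$-separation} is a partition $(X,S,Y)$ of the vertex set with $|S|=k$ and no edge between the non-empty \emph{sides} $X$ and~$Y$. A graph is \emph{quasi-$k$-connected} if it is $(k-1)$-connected and each of its $(k-1)$-separations has a side of size one. If such a graph is $d$-regular, then $d\ge k-1$. We call a $k$-separation of it \emph{non-trivial} if $d\ge k$ and both sides have size at least two, or if $d=k-1$ and both sides have size at least three. In the terminology of~\cite{KP}, the graphs without a non-trivial $k$-separation are the quasi-$(k+1)$-connected ones when $d\ge k$, and the 2-quasi-$(k+1)$-connected ones when $d=k-1$.

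Carmesin and Kurkofka~\cite{CK} dealt with separations of order three. Kurkofka and Planken then solved Problem~\ref{prob} for $k=4$. In condensed form, their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem~1]{KP}}]\label{KP}
A quasi-4-connected vertex-transitive graph with a non-trivial 4-separation is a $K_4$- or $C_4$-expansion of a 4-regular arc-transitive graph, belongs to one of six explicit families with a cyclic structure, or is the line graph of the cube.
\end{theorem}

Here an \emph{$H$-expansion} of a $|H|$-regular graph has a copy of $H$ in place of each vertex, and the old edges become a perfect matching. Both results rest on a canonical decomposition built for one value of~$k$. We work with atoms instead, which allows us to treat all $k$ at once.

For general $k$ we need more general expansions. To form an \emph{$(s,c)$-expansion} of a graph~$Q$, replace each vertex $u$ by an $s$-clique~$B_u$. For each edge~$uv$, choose non-empty \emph{ports} $P_{uv}\se B_u$ and $P_{vu}\se B_v$ and join them completely. We require that every vertex lies in exactly $c$ ports, and that the ports properly contained in any one~$B_u$, if there are any, are
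\begin{itemize}
\item the classes of a partition of $B_u$ into equal parts, or
\item the complements of the classes of such a partition, or
\item four sets of size $s/2$ that cover every vertex of $B_u$ twice.
\end{itemize}
For example, $K_k$-expansions are $(k,1)$-expansions, and if $Q$ is $c$-regular then the lexicographic product $Q[K_s]$ is an $(s,c)$-expansion. We write $C_\ell^h$ for the $h$-th power of the $\ell$-cycle.

\begin{mainresult}\label{main}
There is an absolute constant $n_0$ such that the following holds for every $k\ge4$. A quasi-$k$-connected vertex-transitive graph $G$ on $n>\max\{2k,n_0\}$ vertices has a non-trivial $k$-separation if and only if $G$ is
\begin{enumerate}
\item a spanning subgraph of an $(s,k/s)$-expansion of a vertex-transitive graph, where $s\ge2$ divides~$k$, and $s\ge 3$ if $G$ is $(k-1)$-regular;
\item $C_n^{k/2}$, or $C_n^{k/2}$ minus a perfect matching, where $2\mid k$; or
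\item $C_{n/2}^{k/4}[K_2]$ minus a 2-factor, where $4\mid k$.
\end{enumerate}
If $G$ is not $(k-1)$-regular, then $n>n_0$ can be replaced by the assumption that $G$ is not the line graph of the cube.
\end{mainresult}

The expansion in~(i) has degree at most $k+s-1$, so $G$ lacks at most $s$ of its edges at each vertex. There are infinitely many graphs with $n=2k-6$ for which the conclusion fails (Example~\ref{sharp}). When $k$ is prime, a single class remains.

\begin{maincorollary}\label{prime}
Let $k\ge5$ be prime. A quasi-$k$-connected vertex-transitive graph on more than $\max\{2k,n_0\}$ vertices has a non-trivial $k$-separation if and only if it is the $K_k$-expansion of a $k$-regular arc-transitive graph.
\end{maincorollary}

Our $n_0$ is effective but very large, and we do not determine the exceptions for $k\ge6$. For $k=5$, the first case not covered by Theorem~\ref{KP}, we do.

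\begin{mainresult}\label{five}
A quasi-5-connected vertex-transitive graph has a non-trivial 5-separation if and only if it is the $K_5$-expansion of a 5-regular arc-transitive graph, $K_{5,5}$, $K_5\,\square\,K_2$, or the line graph of the Petersen graph or of the dodecahedron.
\end{mainresult}

Both proofs start from a result that holds for separations of any order in graphs of any size. Let $\kappa_j$ be the least order of a separation of $G$ with both sides of size at least~$j$, if there is one. The sides of such separations of order $\kappa_j$ are the \emph{$j$-fragments}, and the smallest $j$-fragments are the \emph{$j$-atoms}. The \emph{translates} of a vertex set are its images under $\Aut(G)$. A \emph{block} is a non-empty set whose distinct translates are disjoint.

\begin{mainresult}\label{atoms}
Let $G$ be a connected $d$-regular vertex-transitive graph with $\kappa_j\le d+r$, where $r\ge0$. Then $G$ has a $j$-fragment $A$ such that
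\begin{enumerate}[label={\normalfont(\alph*)}]
\item $A$ is a block, or
\item $|A|\le 3j+r-4$, or
\item the side opposite to $A$ is a translate of~$A$, and every vertex lies in exactly two translates of~$A$.
\end{enumerate}
\end{mainresult}

The point is that the bound in~(b) does not depend on~$d$.

\medskip\noindent\textbf{More related work.}
Separations of order at most $d$ are well studied. Mader~\cite{Mader2} and Watkins~\cite{Watkins} showed that 1-atoms are blocks. Order $d$ is treated by Hamidoune, Llad\'o and L\'opez~\cite{HLL} and, in the language of product sets, by DeVos~\cite{DeVos}. The case $d\ge k$ of Theorem~\ref{main} is close to these results. The main new content is the case of order $k=d+1$. For abelian Cayley graphs, this case concerns sets with $|A+B|=|A|+|B|$, which were described by Hamidoune and R{\o}dseth~\cite{HR} and Grynkiewicz~\cite{Gr}.

The method of $j$-atoms is due to Hamidoune~\cite{Ham}. For $j=2$ and abelian groups, the bound in Theorem~\ref{atoms} was proved by Hamidoune, Serra and Z\'emor~\cite{HSZ}. DeVos and Mohar~\cite{DM} proved a rough structure theorem for separations whose sides are very large compared with their order, and we use it as a tool.

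\medskip\noindent\textbf{Organisation of this paper.}
Section~\ref{sec:atoms} proves Theorem~\ref{atoms}. Section~\ref{sec:kcon} turns blocks into expansions and settles the case $d\ge k$. Section~\ref{sec:main} settles the case $d=k-1$ and derives Theorem~\ref{main} and Corollary~\ref{prime}. Section~\ref{sec:five} proves Theorem~\ref{five}.

\medskip\noindent\textbf{Terminology.}
Throughout, $G$ is a connected $d$-regular vertex-transitive graph on a set $V$ of $n$ vertices, and $\Gamma=\Aut(G)$. We write $N[X]$ for the closed neighbourhood of~$X$, and put
\[
Z_x=N[x],\qquad \delta(x,y)=|Z_y\sm Z_x|,\qquad f(X)=|N[X]\sm X|,\qquad X^*=V\sm N[X].
\]
The function $f$ is submodular. In an auxiliary graph, $\cut(Y)$ is the number of edges leaving~$Y$, and $E(Y)$ is the set of edges inside~$Y$. A set \emph{splits} another if it meets it without containing it.

\section{Analysing atoms}\label{sec:atoms}

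We use the following known results.

\begin{theorem}[\cite{Mader1,Mader2,Watkins,Tindell}; see {\cite[\S1]{DM}}]\label{classic}
Let $H$ be a connected vertex-transitive graph of degree~$e$. Then $H$ is $e$-edge-connected, and its separations have order at least $\frac23(e+1)$. If $H$ is edge-transitive and $\cut(Y)=e$ for some $Y$ with $2\le|Y|\le|H|-2$, then $H$ is a cycle.
\end{theorem}

\begin{theorem}[see {\cite[\S6]{EJS}}]\label{cubic}
A connected cubic graph that is vertex- and edge-transitive is arc-transitive. If its girth is at most five, it is $K_4$, $K_{3,3}$, the cube, the Petersen graph or the dodecahedron.
\end{theorem}

\begin{lemma}[\cite{Ham}]\label{uncross}
If a $j$-atom $A$ and a $j$-fragment $F$ share at least $j$ vertices, then $A\se F$.
\end{lemma}
\begin{proof}
As $f(A\cap F)\ge\kappa_j$, we have $f(A\cup F)\le\kappa_j$. So $|(A\cup F)^*|\ge|F^*|-|A|+j\ge j$, and hence $f(A\cup F)=\kappa_j$. Now $f(A\cap F)=\kappa_j$, and minimality gives $A\cap F=A$.
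\end{proof}

Fix a set $A\se V$ of size~$m$ and call its translates \emph{lines}. Every vertex lies on the same number $t$ of lines, so there are $tn/m$ lines. Let $\Sigma$ be the graph on $V$ that joins distinct collinear vertices. Its components are blocks. For $Y\se V$ put
\[
g(Y)=\frac mt\cdot\#\{\text{lines meeting }Y\}-|Y|.
\]
A non-empty subset $Y$ of a component $B$ of $\Sigma$ is \emph{thin} if some line in $B$ misses~$Y$. If it is not thin, then $g(Y)=|B\sm Y|$.

If $t=2$, we regard $V$ as the edge set of an $m$-regular multigraph whose vertices are the lines, and call this the \emph{root}. The group $\Gamma$ is transitive on its vertices and on its edges. So all its edges have the same multiplicity~$\mu$, and its underlying simple graph has degree $e=m/\mu$. If $U$ is the set of lines meeting~$Y$, then
\begin{equation}\label{root}
g(Y)=\tfrac12\cut(U)+|E(U)\sm Y|.
\end{equation}

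\begin{lemma}\label{count}
Let $x,z\in V$.
\begin{enumerate}
\item $Z_z$ meets exactly $\frac tm|N[A]|$ lines.
\item If $B$ is a block of size~$s$, then $s$ divides $f(B)$ and $|B^*|$. Moreover, $f(B)=d+1+D-s$, where the \emph{defect} $D$ counts the vertices outside $Z_z$ in the translates of $B$ that meet~$Z_z$.
\item In every $\Gamma$-invariant graph $E$ on $V$ we have $\cut(Z_z)=\sum_{y\in N_E(x)}\delta(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A line $L$ meets $Z_z$ if and only if $z\in N[L]$. Double counting gives~(i), and~(ii) is the case $t=1$. For~(iii), note that a pair $\{x,y\}$ is split by exactly $2\delta(x,y)$ of the $n$ sets~$Z_z$.
\end{proof}

The first part of the next lemma is a version of a bound of Olson and Hamidoune; see~\cite{Ham}.

\begin{lemma}\label{thin}
Let $t\ge2$, and let $Y$ be a thin subset of a component $B$ of~$\Sigma$.
\begin{enumerate}
\item $g(Y)\ge m/2$.
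\item Suppose $g(Y)=m/2$. Then either $Y$ and all lines are unions of translates of one block of size $m/2$, or $t=2$, $e\ge3$ and $B\sm Y$ is a line. In the second case $|B|\ge2m$.
\item If distinct lines share at most one vertex, then $g(Y)\ge m-\max\{1,m/t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the vertices in $B$ weight~$1$ and the lines in $B$ weight~$m/t$, so that each kind has total weight~$|B|$. Consider the pairs $(X,\mathcal X)$ of a non-empty set of vertices and a non-empty set of lines in $B$ with no incidence between them. The \emph{cost} of a pair is $|B|-w(X)-w(\mathcal X)$, where $w$ denotes weight. The least cost $\gamma$ is the minimum of $g$ over the thin sets. Among the members of all pairs of cost~$\gamma$, choose one of least weight.

Suppose first that it is a vertex set~$X$, with partner~$\mathcal X$. Let $(X',\mathcal X')$ be a translate of this pair with $X\cap X'\ne\emptyset$. The costs of $(X\cap X',\mathcal X\cup\mathcal X')$ and $(X\cup X',\mathcal X\cap\mathcal X')$ sum to $2\gamma$, so the second is at most~$\gamma$. Since $w(X\cup X')<w(X)+w(\mathcal X)$, this forces $\mathcal X\cap\mathcal X'\ne\emptyset$. Hence both costs equal~$\gamma$, and $X=X'$. So $X$ is a block, of size $s$ say. Every line meets the same number $q$ of its translates, and $q\ge2$ as $B$ is connected. Double counting gives
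\[
\gamma=(q-1)s,\qquad s\ge m/q.
\]
If the chosen member is a set of $s$ lines, the same argument applies with vertices and lines exchanged. Every vertex then lies on lines from $q\ge2$ of its translates, and
\[
\gamma=(q-1)sm/t,\qquad s\ge t/q.
\]
This proves~(i).

For~(ii) we must have $q=2$ and equality in the bound on~$s$. In the first case every line is a union of two blocks. In the second case the $s$ lines pass through the same vertices, so $s=1$ and $t=2$. If lines are unions of two blocks, then filling up a block split by $Y$ would decrease~$g$, so $Y$ is a union of blocks. Otherwise $t=2$ and $e\ge3$. Then \eqref{root} and Theorem~\ref{classic} show that $Y=E(U)$ and that $U$ misses just one line in~$B$. Also $|B|\ge(e+1)m/2\ge2m$.

For~(iii), in the first case let a line meet blocks in $l_1,\dots,l_q$ vertices. Each vertex is collinear with $\frac tm\sum l_i(l_i-1)\ge t(m-q)/q$ others in its block. So $s\ge1+t(m-q)/q$. As $t(q-1)/q\ge1$, we get $\gamma\ge m-1$. In the second case we get $\gamma\ge(t-1)m/t$ in the same way.
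\end{proof}

\begin{proof}[Proof of Theorem~\ref{atoms}]
Let $A$ be a $j$-atom, and use its translates as lines. We may assume that $t\ge2$ and $m\ge3j+r-3$. By Lemma~\ref{uncross}, distinct lines share at most $j-1$ vertices, so $j\ge2$. The same lemma, applied to~$A^*$, shows that every line meeting $W:=N[A]$ has at least $m-j+1$ vertices in~$W$.

Let $x\in A$. Then $|W\sm Z_x|\le m+r-1$. Two lines that meet $W$ and miss $Z_x$ would share at least $2(m-j+1)-(m+r-1)\ge j$ vertices. So there is at most one such line, and Lemma~\ref{count}(i) gives $g(W)\le m/t$.

Let $\overline W$ be the union of the components of $\Sigma$ that meet~$W$, and let $B$ be the component containing~$A$. Note that $g(W)$ is the sum of $g$ over the \emph{pieces} in which $W$ meets the components. There are two cases.

\emph{Case 1: no piece is thin.} Then $|\overline W\sm W|\le m/t$. As $B$ contains more than $t$ lines, $|B|\ge m+m/t$.

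\emph{Case 2: some piece is thin.} By Lemma~\ref{thin}, $t=2$, this piece has $g=m/2$, and all other pieces are whole components. Lines are not unions of two blocks of size $m/2$, as $m/2>j-1$. So $\overline W\sm W$ is a line $\sigma(A)$, and $|B|\ge2m$. The resulting map $\sigma$ on lines commutes with~$\Gamma$, so it is a bijection.

In both cases $|\overline W|\le\kappa_j+|B|$. We claim that $N[B]\se\overline W$. Otherwise take a vertex in $N[B]\sm\overline W$. For each of the $t\ge2$ lines $L$ through it, $N[L]$ meets $B$ and misses~$A$. This is impossible in Case~1, and in Case~2 it gives $\sigma(L)=A$ for two lines~$L$. Hence $f(B)\le\kappa_j$.

If $\overline W\ne V$, then $B^*$ contains a component of~$\Sigma$, so the block $B$ is a $j$-fragment. If $\overline W=V$, then $\overline W\sm W=A^*$ has at least $m$ vertices. So we are in Case~2, and (c) holds.
\end{proof}

When the proof ends in~(c), the root has $\ell$ vertices, where
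\begin{equation}\label{casec}
\ell m/2=n=\kappa_j+2m,\qquad m=e\mu,\qquad \mu\le j-1,\qquad 3\le e\le\ell-2.
\end{equation}
Here $\ell$ is even, since $L\mapsto L^*$ pairs up the lines. If moreover $n>2\kappa_j$, then $n<4m$, so
\begin{equation}\label{casec2}
\ell=6,\qquad m=\kappa_j,\qquad n=3m\le12(j-1).
\end{equation}

\section{Analysing $k$-connectivity}\label{sec:kcon}

\begin{lemma}\label{block}
If $d\ge k-1$ and $G$ has a block $B$ of size $s$ with $f(B)=k$, then $G$ is a spanning subgraph of an $(s,k/s)$-expansion of a vertex-transitive graph.
\end{lemma}
\begin{proof}
Contract the translates $B_u$ of $B$ to obtain a graph~$Q$. Let $P_{uv}$ be the set of vertices in $B_u$ with a neighbour in~$B_v$. By Lemma~\ref{count}, every vertex lies in exactly $k/s$ of these ports.

Let $\omega$ be a $\Gamma$-orbit of arcs of~$Q$, and $\omega'$ the reversed orbit. Both have the same out-degree~$\nu_\omega$. Every vertex of $G$ lies in the same number $\lambda_\omega\ge1$ of ports $P_{uv}$ with $(u,v)\in\omega$, and these ports have size $s\lambda_\omega/\nu_\omega$. Therefore
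\[
k\le d+1\le s+\sum_\omega\lambda_\omega\,\frac{s\lambda_{\omega'}}{\nu_\omega},
\qquad\text{that is,}\qquad
\sum_\omega\frac{\lambda_\omega(\nu_\omega-\lambda_{\omega'})}{\nu_\omega}\le1.
\]
An orbit $\omega=\omega'$ with proper ports contributes $\lambda(\nu-\lambda)/\nu$. This is at most~$1$ only if $\lambda\in\{1,\nu-1\}$ or $(\lambda,\nu)=(2,4)$. It is at least $1/2$, with equality only if $\nu=2$. A pair $\omega\ne\omega'$ with $\lambda'\le\lambda$ and $\lambda'<\nu$ contributes $(\lambda(\nu-\lambda')+\lambda'(\nu-\lambda))/\nu\ge1$. Equality holds only if $(\lambda,\lambda')=(\nu,\nu-1)$ or $(\lambda,\lambda',\nu)=(1,1,2)$. In every case the proper ports are as required.
\end{proof}

\begin{lemma}\label{pair}
Let $\delta(x,y)=1$, and let $E$ be the graph on $V$ whose edges are the translates of $\{x,y\}$. Then each $Z_z$ splits exactly one component of~$E$. If $E$ is connected and $n\ge d+3$, then $G=C_n^{d/2}$.
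\end{lemma}
\begin{proof}
By Lemma~\ref{count}(iii), $\cut(Z_z)$ equals the degree of~$E$. Theorem~\ref{classic} gives the first assertion. In the connected case it also shows that $E$ is a cycle, of which $Z_z$ is an interval. As $\Gamma$ is transitive on the vertices and on the edges of~$E$, it contains all rotations. So $G$ is a circulant, and $Z_z$ is symmetric about~$z$.
\end{proof}

\begin{proposition}\label{kcon}
Let $G$ be quasi-$k$-connected with $d\ge k\ge4$ and $n>2k$, and suppose that $G$ has a non-trivial $k$-separation. Then $G$ has a block $B$ with $|B|\ge2$ and $f(B)=k$, or $G=C_n^{k/2}$, or $G$ is the line graph of the cube.
\end{proposition}
\begin{proof}
We have $\kappa_1=\kappa_2=k$. If $d>k$, then a 1-atom has at least two vertices, and it is a block by Lemma~\ref{uncross}. So let $d=k$, and apply Theorem~\ref{atoms} with $j=2$ and $r=0$. In case~(a) we are done.

In case~(b) there is a pair with $\delta=1$, and we apply Lemma~\ref{pair}. If $E$ is disconnected, then a component $B$ has defect less than~$|B|$. So $|B|\le f(B)\le k$. As $n>2k$, we get $B^*\ne\emptyset$, and hence $f(B)=k$.

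In case~(c), by \eqref{casec} and \eqref{casec2}, the root is the octahedron and $k=4$. An edge $uv$ of the root is non-adjacent in $G$ to the seven edges at the antipodes of $u$ and~$v$. So it is adjacent to the four edges with which it shares a triangle. Thus $G$ is the line graph of the cube.
\end{proof}

\section{Analysing $(k-1)$-regular quasi-$k$-connectivity}\label{sec:main}

A graph $H$ is \emph{$(s,h)$-ring-like} if $V(H)$ has a partition into $s$-sets $B_i$, $i\in\Z_\ell$, which $\Aut(H)$ permutes by rotations and reflections of~$\Z_\ell$, such that the ends of every edge lie in sets at cyclic distance at most~$h$. We call the $B_i$ \emph{layers}, and this distance the \emph{span} of the edge.

\begin{theorem}[DeVos and Mohar]\label{DM}
Let $H$ be connected and vertex-transitive. Let $Y$ induce a connected subgraph with at most $c$ neighbours outside~$Y$, and suppose that $32c(c+1)^2\le|Y|\le|H|/2$. Then $H$ is $(s,h)$-ring-like with $2sh\le c$, and $Y$ arises from a union of consecutive layers by deleting at most $c^3/2+c^2$ vertices.
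\end{theorem}

This follows from the main theorem of~\cite{DM}. That theorem assumes diameter at least $31(c+1)^2$ in place of our lower bound on~$|Y|$, and has the alternative outcome $|Y|\le2c^3+c^2$. The diameter is at least $|Y|/c-1$ by a theorem of Babai and Szegedy~\cite{BS}.

We also need a lemma on small cuts. DeVos~\cite{DeVos} studies cuts of this kind as well; we include a proof of what we use.

\begin{lemma}\label{ET}
Let $H$ be a connected vertex- and edge-transitive graph of degree $m\ge3$ with more than $50$ vertices.
\begin{enumerate}
\item If $m=4$, then $H$ is triangle-free or the line graph of a cubic graph of girth at least six. If $m=6$, then every edge lies in at most two triangles.
\item $\cut(Y)\ge2m$ whenever $4\le|Y|\le|H|-4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let every edge lie in $\lambda$ triangles. If $m\le7$, then $H$ has two vertices at distance three. Comparing closed neighbourhoods along a shortest path between them gives $3(m-1-\lambda)\ge m+1$. So $\lambda\le1,2,2,3$ for $m=4,5,6,7$. If $m=5$, then $\lambda$ is even, and $\lambda=2$ would make $H$ locally a pentagon and hence the icosahedron; so $\lambda=0$. If $m=4$ and $\lambda=1$, then $H$ is the line graph of the cubic graph formed by its triangles, to which Theorem~\ref{cubic} applies. This proves~(i).

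Suppose that (ii) fails. Choose $Y$ with $\cut(Y)$ minimum, and then with $|Y|$ minimum. If a translate $Y'\ne Y$ meets~$Y$, then $|Y\cap Y'|\le3$ and $|Y\sm Y'|\le3$. This follows from minimality, since both $\cut(Y\cap Y')+\cut(Y\cup Y')$ and $\cut(Y\sm Y')+\cut(Y'\sm Y)$ are at most $2\cut(Y)$. Such a $Y'$ exists: map an edge inside $Y$ to an edge leaving~$Y$. So $|Y|\le6$. Also $|E(Y)|>m(|Y|-2)/2$, whence $m\le7$.

If $m=3$, then $Y$ contains a cycle of length at most five, contrary to Theorem~\ref{cubic}. If $m=5,6,7$, then some edge in $Y$ lies in at least $1,3,4$ triangles respectively, which is too many. Let $m=4$. If $|Y|\ge5$, then $H[Y]$ has minimum degree at least three by minimality. So for $|Y|\in\{4,5\}$ some edge lies in two triangles. If $|Y|=6$, then $|Y\cap Y'|=3$ and each vertex of $Y\cap Y'$ has two neighbours in it, so $H$ has a triangle. But a cubic graph of girth at least six has no six edges each adjacent to three of the others.
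\end{proof}

\noindent\textbf{Setting.} Until the end of the proof of Proposition~\ref{regular}, $G$ is $(k-1)$-regular and quasi-$k$-connected, with $k\ge6$ and $n>2k$. It has a non-trivial $k$-separation, but no block $B$ with $|B|\ge3$ and $f(B)=k$.

\medskip
Quasi-$k$-connectivity gives
\begin{equation}\label{fX}
f(X)\ge k\quad\text{whenever }2\le|X|\le n-k-1.
\end{equation}
In particular, $\delta(x,y)\ge2$ for all $x\ne y$. Since $|B|$ divides $f(B)$ for every block~$B$, we also have
\begin{equation}\label{fB}
f(B)>k\quad\text{for every block $B\ne V$ with }|B|\ge3.
\end{equation}
By a \emph{fragment} we now mean a 3-fragment. If the lines are the translates of a fragment of size~$m$, then $t\ge2$, collinear pairs have $\delta\le m$, and Lemma~\ref{count}(i) gives $g(Z_z)=m$.

\begin{lemma}\label{connected}
For the translates of any fragment, both $\Sigma$ and $\Sigma[Z_z]$ are connected.
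\end{lemma}
\begin{proof}
Let the components of $\Sigma$ have size $s$ and defect~$D$. By \eqref{fB} and Lemma~\ref{count}(ii), if $D\le s$ then $\Sigma$ is connected. Let $Y_1,\dots,Y_p$ be the components of $\Sigma[Z_z]$, so that $\sum g(Y_i)=m$. If $Y_i$ is not thin, then it is the only one in its component of~$\Sigma$, and this component contributes $g(Y_i)$ to~$D$.

Suppose that $Y_1$ and $Y_2$ are thin. Then both have $g=m/2$, and the other $Y_i$ are whole components of~$\Sigma$. The set $Z_z$ is not a union of translates of a block of size $m/2$, since this block would have $f<k$. So by Lemma~\ref{thin}(ii), each of $Y_1,Y_2$ is a component of $\Sigma$ minus a line, and $s\ge2m$. They lie in different components, as otherwise they would partition one. But $D=2m\le s$, a contradiction.

So at most one $Y_i$ is thin. If none is, then $D=m\le s$. If $Y_1$ is, then $D=m-g(Y_1)+s-|Y_1|\le s$, because $Y_1$ meets at least $t$ lines. Hence $\Sigma$ is connected. Some line misses~$Z_z$, so every $Y_i$ is thin, and $p=1$.
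\end{proof}

Next we find large fragments. Passing to a maximal fragment is in the spirit of Hamidoune's hyper-atoms~\cite{Hyper}.

\begin{keylemma}\label{large}
For every $K$, if $n$ is large enough in terms of~$K$, then $G$ has a fragment $F$ with $|F|,|F^*|\ge K$.
\end{keylemma}
\begin{proof}
Suppose not. Take a largest fragment of size less than~$K$, say of size~$m$, and use its translates as lines. As $n-k>n/2$ is large, \eqref{fX} and maximality give
\begin{equation}\label{gap}
f(X)\ge k+1\quad\text{whenever }m<|X|\le3m.
\end{equation}
This has three consequences.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Distinct lines share at most one vertex.} Otherwise their union has $f\le k$ by submodularity.
\item \emph{A vertex $u\notin Z_z$ lies on at most one line that meets~$Z_z$.} For two lines $L,L'$ through~$u$, \eqref{gap} gives $|N[L]\cup N[L']|\ge2m+k$. So $|N[L]\cap N[L']|\le k$, and this intersection is~$Z_u$.
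\item \emph{If three lines meet pairwise in three distinct vertices $u,v,w$, then $\delta(u,v)=2$.} The union of the two lines through $w$ has $f\le k+1$. Adding the third line gives $f\le 2k+1-f(\{u,v\})=k+3-\delta(u,v)$.
\end{enumerate}
By Lemma~\ref{connected}, every non-empty subset of any $Z_z$ is thin.

\smallskip\emph{Case 1: $t\ge3$.}
Choose collinear $x\ne y$ with $\delta=\delta(x,y)$ minimum. Put $\Delta=Z_y\sm Z_x$ and $I=Z_x\cap Z_y$. Since $mk>m+k$, some two vertices of a line have intersecting closed neighbourhoods, so $I\ne\emptyset$. Call a line \emph{lost} if it meets $\Delta$ and misses~$Z_x$, and let $\nu$ be the number of lost lines. By~(L2), every vertex of $\Delta$ lies on at least $t-1$ lost lines. So $\nu\ge2t-3\ge3$ by~(L1). On the other hand, $g(I)\le m+\delta-\nu m/t$, and Lemma~\ref{thin}(iii) yields
\begin{equation}\label{nu}
\nu\le t\delta/m+\max\{t/m,1\}.
\end{equation}

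Suppose that $\delta=m$. Then $N[L]=Z_a\cup Z_b$ for any two vertices $a,b$ of a line~$L$. So a line meeting $Z_y$ has at most one vertex outside~$Z_y$, and every lost line contains at least $m-1$ of the $m$ vertices of~$\Delta$. By~(L1), $m=3$ and three lost lines meet pairwise in the three vertices of~$\Delta$. This contradicts~(L3).

So $\delta<m$, and \eqref{nu} gives $\nu\le t$. Hence $t=\nu=3$ and $\delta\le3$. If $\delta=3$, the lost lines again contradict~(L3). So $\delta=2$, and $m=3$ by~\eqref{nu}. One lost line contains~$\Delta$. The other two are \emph{tangent} to~$Z_y$, that is, they meet it in a single vertex, and there is one at each vertex of~$\Delta$. This description holds for every collinear pair with $\delta=2$.

Let each line $L$ contain $i$ pairs with $\delta=2$. Then $L$ is tangent to exactly $\sum_{\{a,b\}\se L}(3-\delta(a,b))=i$ sets~$Z_z$. There are $n$ lines, so $Z_y$ has exactly $i$ tangents, and $i\in\{2,3\}$. Thus we may assume that there is a line $L=\{x,y,z\}$ with $\delta(x,y)=\delta(z,y)=2$. Put $\Delta'=Z_y\sm Z_z$. If $\Delta'=\Delta$, then $Z_x$ and $Z_z$ both consist of $I$ and two of the three vertices of $N[L]\sm Z_y$, so $\delta(x,z)\le1$, which is false. As $i\le3$, it follows that $|\Delta\cup\Delta'|=3$. Five lines meet $Z_y$ only in $\Delta\cup\Delta'$: three tangents, and the lines through $\Delta$ and through~$\Delta'$. So $g(Z_y\sm(\Delta\cup\Delta'))\le3+3-5=1$, contrary to Lemma~\ref{thin}.

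\smallskip\emph{Case 2: $t=2$.}
By~(L1) and Lemma~\ref{connected}, the root $H$ is simple and connected. It has $2n/m$ vertices, so Lemma~\ref{ET} applies. For $x\in V=E(H)$, let $U_x\se V(H)$ be the set of lines meeting~$Z_x$. By (L2) and~\eqref{root},
\[
Z_x=E(U_x),\qquad\cut(U_x)=2m,\qquad|U_x|=2+2k/m.
\]
In particular, the $n$ sets $U_x$ are distinct. Let $x,y$ be adjacent edges of~$H$, and put $\rho=|U_y\sm U_x|$. Then
\[
\cut(U_x\cap U_y)=2m-\rho m+2\delta(x,y)\le(4-\rho)m.
\]
If $|U_x|\ge5$, then Theorem~\ref{classic} gives $\rho\le2$.

We claim that for some $j\in\{3,4\}$, we have $|U_x\cap U_y|\ge j$ for all adjacent $x,y$, and every cut of $H$ with both sides of size at least $j$ has at least $2m$ edges. If $|U_x|\ge6$, then $j=4$ works by Lemma~\ref{ET}(ii). Otherwise, as $U_x$ spans $k\ge6$ edges, $(m,|U_x|,k)$ is $(6,5,9)$, $(6,4,6)$ or $(4,5,6)$. We use Lemma~\ref{ET}(i). In the first case some edge lies in three triangles, which is impossible. In the second, each $U_x$ is a~$K_4$, but $H$ has at most $n/6$ of these. In the third, $j=3$ works if $H$ is triangle-free. If not, then $H$ is the line graph of a cubic graph of girth at least six. In such a line graph, five vertices spanning six edges form a closed neighbourhood, and there are only $n/2$ of these. This proves the claim.

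Order $E(H)$ so that each edge after the first is adjacent to an earlier one, and form the successive unions of the sets~$U_x$. By the claim and submodularity, they all have $\cut\le2m$. Let $N$ be large in terms of~$K$, and $n$ large in terms of~$N$. The first union with at least $N$ vertices also misses at least $N$ vertices: it is either a single~$U_x$, or it has fewer than $2N$ vertices. The smaller side of this cut has at most two components, and we apply Theorem~\ref{DM} to a largest one,~$Y$. So $H$ is $(s,h)$-ring-like, and $Y$ contains one layer and misses another.

All edges of $H$ have the same span. Since $H$ is connected, we can renumber the layers so that this span is~$1$. Every vertex has neighbours in both directions, again by connectivity. The stabiliser of a vertex has one orbit on its neighbours, or two orbits of equal size. So there are $m/2$ neighbours in each direction. Hence any two layers are joined by $sm$ edge-disjoint paths, and $sm\le\cut(Y)\le2m$. As $3\le m\le2s$, we get $s=2$ and $m=4$.

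Now the edges between two consecutive layers of $H$ form a block of $G$ of size four. Let $u_i$ be the number of vertices of $U_x$ in the $i$-th layer. The pair $\{u_i,u_{i+1}\}$ contributes $4$ to $\cut(U_x)=8$ if it is $\{0,2\}$, it contributes $2$ if it contains~$1$, and it contributes nothing otherwise. As $6\le k<n/2$, both values $0$ and $2$ occur. So the cyclic sequence $(u_i)$ consists of a run of $2$s and a run of $0$s, with at most a single $1$ at each of the two transitions. The block therefore has defect at most four, contrary to~\eqref{fB}.
\end{proof}

Theorem~\ref{DM} applied to $G$ itself would need fragments of size cubic in~$k$. We avoid this by applying it to~$\Sigma$.

\begin{keylemma}\label{ring}
There are absolute constants $K$ and $k_0$ such that, if $k\ge k_0$ and $G$ has a fragment $F$ with $|F|,|F^*|\ge K$, then $G$ is $(s,h)$-ring-like with $2sh\le k$.
\end{keylemma}
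\begin{proof}
The constants hidden in $O(1)$ are absolute and do not depend on~$K$. We choose $K$ large compared with them, and then $k_0$ large compared with~$K$.

\emph{Step 1: $\Sigma$ is ring-like.}
By Theorem~\ref{atoms} and~\eqref{casec2}, there is a fragment of size at most six. Use its translates as lines, and let $\Sigma$ have degree~$e$. Choose collinear $x,y$ with $\delta=\delta(x,y)\le6$ maximum. By Lemma~\ref{count}(iii), $\cut(Z_z)\le\delta e$ in~$\Sigma$. Let $\beta$ be the number of edges of $\Sigma$ between $Z_x\cap Z_y$ and $V\sm(Z_x\cup Z_y)$. Then
\[
2\delta e\ge\cut(Z_x)+\cut(Z_y)=\cut(Z_x\sm Z_y)+\cut(Z_y\sm Z_x)+2\beta\ge2\delta(e-\delta+1)+2\beta.
\]
So $\beta\le30$. Deleting $Z_x\triangle Z_y$ and one end of each of these $\beta$ edges disconnects~$\Sigma$. Hence $\frac23(e+1)\le42$ by Theorem~\ref{classic}, and $\cut(Z_z)=O(1)$. By Lemma~\ref{connected} and Theorem~\ref{DM}, $\Sigma$ is ring-like with $\ell$ layers of size $O(1)$, and each $Z_z$ is a union of consecutive layers minus $O(1)$ vertices.

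\emph{Step 2: adjusting the layers.}
Place the $i$-th layer at the point $i$ of the circle $\mathbb R/\ell\Z$, on which $\Gamma$ acts by isometries. Let $\Gamma^+$ be the subgroup acting by rotations. It has at most two orbits on~$V$. The positions of an orbit form a coset of $\rho\Z$, where $\rho\in\{1,2\}$ is the least positive rotation.

If $\gamma z\in Z_z$, then $\gamma^{-1}z\in Z_z$. So the positions of $Z_z\cap\Gamma^+z$ are symmetric about that of~$z$. They are also $O(1)$-dense in the arc occupied by~$Z_z$, which contains the position of $z$ and has length at most $\ell/2+O(1)$. Hence $z$ lies within $O(1)$ of the middle of this arc. In particular, each directed edge of $G$ has a well-defined signed displacement, of absolute value at most $\ell/4+O(1)$.

Suppose that $\Gamma^+$ has two orbits $V_1,V_2$. Let $a$ and $b$ be the least and the largest displacement of an edge from $V_1$ to~$V_2$. Move $V_1$ by $\theta=(a+b)/4=O(1)$ and $V_2$ by~$-\theta$. The new positions are still equivariant, because all reflections exchange $V_1$ and~$V_2$. The two extreme displacements become $\pm(b-a)/2$. Since $b-a\in\rho\Z$, the occupied positions are still equally spaced.

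Whether or not this adjustment was needed, let the layers $B_i$ now be the sets of vertices with a common position, in cyclic order. Then $G$ is $(s,h)$-ring-like, where $s=O(1)$ and $h$ is the largest span of an edge. For an absolute constant~$R$, each $Z_z$ misses fewer than $R$ of the vertices within $h$ layers of~$z$.

Moreover, there is a permutation $\varphi$ of $V$ that maps each vertex of each $B_i$ to a neighbour in~$B_{i+h}$. If $\Gamma^+$ is transitive, then the $\Gamma^+$-orbit of an edge going $h$ layers forwards is a regular digraph, and Hall's theorem gives~$\varphi$. Otherwise there are such edges inside both $V_1$ and~$V_2$, or, by the choice of~$\theta$, both from $V_1$ to $V_2$ and from $V_2$ to~$V_1$. We then apply Hall's theorem to their two orbits.

\emph{Step 3: bounding $sh$.}
We have $\kappa_K=k$. By Theorem~\ref{atoms} and~\eqref{casec2}, there is a fragment $F$ with $K\le|F|\le3K$. If $u,v\in F$ are $p$ layers apart, then $\min\{sp,k\}-O(1)\le\delta(u,v)\le|F|$, so $sp\le|F|+O(1)$. Thus $F$ is a union of consecutive layers minus $O(1)$ vertices. As $K$ is large, we may assume that $F$ contains $B_{1-R},\dots,B_R$. Since $2h+O(K)$ is less than the number of layers, we can use integer indices in what follows.

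Let $v\in B_i$ with $1\le i\le h$. If $i>h-R$, then $\varphi^{-1}(v)\in F$. Otherwise $B_{1-R},\dots,B_0$ are within $h$ layers of~$v$, so they contain a neighbour of~$v$. By this and the symmetric argument, $N[F]$ contains the $2h$ layers $B_{1-h},\dots,B_h$. Now apply $\varphi$ to the vertices of $F$ with positive index, and $\varphi^{-1}$ to the others. This yields $|F|$ further vertices of~$N[F]$. Hence $k=f(F)\ge2sh$.
\end{proof}

\begin{proposition}\label{regular}
In the setting above, if $n$ exceeds an absolute constant, then $G$ is $C_n^{k/2}$ minus a perfect matching, or $C_{n/2}^{k/4}[K_2]$ minus a 2-factor.
\end{proposition}
\begin{proof}
Take $K$ and $k_0$ from Key Lemma~\ref{ring}. Key Lemma~\ref{large} provides a fragment $F$ with
\[
|F^*|\ge|F|\ge\max\{K,\,32k_0^3(k_0+1)^2\}.
\]
If $k\ge k_0$, apply Key Lemma~\ref{ring}. Otherwise apply Theorem~\ref{DM} to a largest of the at most $k^2$ components of~$G[F]$. Either way, $G$ is $(s,h)$-ring-like with $2sh\le k$.

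Applying \eqref{fB} to one layer gives $s\le2$. Applying \eqref{fX} to two consecutive layers gives $2sh=k$. So $G$ is a $(k-1)$-regular spanning subgraph of $C_{n/s}^h[K_s]$, which is $(k+s-1)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
($\Rightarrow$). For $d\ge k$, combine Proposition~\ref{kcon} with Lemma~\ref{block}. For $d=k-1\ge5$, combine Proposition~\ref{regular} with Lemma~\ref{block}. For $d=k-1=4$, Proposition~\ref{quartic} below gives $n\le30$. For $d=k-1=3$, we use the cubic outcomes of \cite[Theorem~1]{KP}. The $C_4$-expansions and the cyclic chains of 4-cycles joined by 2-matchings fall under~(i) with $s=4$. Prisms and M\"obius ladders fall under~(iii).

($\Leftarrow$). In~(i), the $n/s$ sets $B_u$ satisfy $\sum f(B_u)\le nk/s$. So one of them has $f(B_u)\le k$, and $|B_u^*|\ge k$ because $n\ge2k+s$. In~(ii), two or three consecutive vertices have $f\le k$. In~(iii), so do two consecutive copies of~$K_2$. By quasi-$k$-connectivity, the resulting separations have order exactly~$k$.
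\end{proof}

\begin{proof}[Proof of Corollary~\ref{prime}]
The cliques of a $K_k$-expansion give non-trivial $k$-separations. Conversely, only outcome~(i) with $s=k$ can occur. The ports then partition each $B_u$ into equal parts. They are singletons, since $k$ is prime and $n>2k$. As $f(B_u)\ge k$, every vertex has exactly one neighbour outside its~$B_u$. So $G[B_u]$ is regular of degree $k-1$ or $k-2$, and the latter is impossible as $k$ is odd. Thus $G$ is the $K_k$-expansion of a graph~$Q$. The group $\Gamma$ permutes the $k$-cliques, and the vertices of $G$ are the arcs of~$Q$. So $Q$ is arc-transitive.
\end{proof}

\begin{example}\label{sharp}
Let $p\ge11$ be prime and $S=\{0,1,3\}$. Take two cliques on copies of~$\Z_p$, and join each $i$ in the first to $i+S$ in the second. This graph is vertex-transitive and $(k-1)$-regular for $k=p+3$, and $n=2k-6$. For non-empty $X$ in the first clique, $f(X)=p+|X+S|-|X|$. As $S$ is not an arithmetic progression, the graph is quasi-$k$-connected by the theorems of Cauchy--Davenport and Vosper. The set $X=\{0,1,2\}$ gives a non-trivial $k$-separation.

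Outcome~(i) of Theorem~\ref{main} fails because $\gcd(n,k)=2$. In (ii) and~(iii), the pairs with $\delta\le4$ form a connected graph. Here, vertices in different cliques have $\delta=p-3$.
\end{example}

\section{Analysing quasi-5-connectivity}\label{sec:five}

\begin{proposition}\label{quartic}
If $G$ is 4-regular and quasi-5-connected and has a non-trivial 5-separation, then $G$ is the line graph of the Petersen graph or of the dodecahedron.
\end{proposition}
\begin{proof}
Let $(X,S,Y)$ be such a separation. Then $n\ge11$ and $\kappa_2=\kappa_3=5$. So no edge lies in two triangles, and no two vertices have the same neighbours.

\smallskip\emph{Claim 1: no block induces $K_{3,3}$ or a triangular prism.}
Otherwise the edges between its translates form a perfect matching. The quotient multigraph is 6-edge-connected by Theorem~\ref{classic}. Every translate meets $X$ or~$Y$. As $|S|<6$, some translate $B$ meets both. Then $|B\cap S|\ge3$, so $B$ is unique. Let $\mathcal X$ and $\mathcal Y$ be the sets of other translates that meet $X$ and $Y$ respectively. Both are non-empty, and at most two edges join them. So $\cut(\mathcal X)+\cut(\mathcal Y)\le6+4<12$, a contradiction.

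\smallskip\emph{Claim 2: $G$ is not the circulant on $\Z_n$ with differences $\pm1,\pm3$.}
Otherwise, call a maximal run of vertices of $S$ a \emph{transition} if it lies between a vertex of $X$ and a vertex of~$Y$. A transition has length one or at least three. If it is a single vertex~$i$, then $i\pm2\in S$. The number of transitions is even. If there are two, then each accounts for three vertices of~$S$, and these six are distinct as $|X|,|Y|\ge3$. If there are four, then each has length one. Three of the four intervals between them are then single vertices, and the fourth has at most three vertices. So $n\le10$. Both cases are contradictory.

\smallskip\emph{Claim 3: no two vertices have three common neighbours.}
Otherwise let $E$ be the graph formed by the translates of such a pair, with components of size~$s$. As in Lemma~\ref{pair}, each open neighbourhood $N(z)$ has $\cut(N(z))$ equal to the degree of~$E$, and splits exactly one component. So $s\notin\{2,4\}$.

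If $s=3$, then $N(z)$ is a component together with one more vertex. This component is the same for all $z$ in one component, which contradicts Claim~1. If $s\ge5$, then $N(z)$ lies inside a component. So there are at most two components, and $s\ge6$. By Theorem~\ref{classic} they are cycles, and $N(z)$ is an interval. As $z$ runs around its cycle, $N(z)$ moves one step at a time, always in the same direction. If there are two cycles, interleaving them shows that $G$ is the circulant of Claim~2. If there is one, then $\Gamma$ contains its rotations, so $N(0)=\{a,\dots,a+3\}$ with $2a+3\equiv0\pmod n$. Multiplication by $2$ gives the same circulant. This proves Claim~3.

\smallskip
We apply Theorem~\ref{atoms} with $r=1$ and $j\in\{2,3\}$. In case~(a) the block has size five and $n\ge15$, and the proof of Corollary~\ref{prime} gives $d=5$. In case~(c), \eqref{casec} gives $(\ell-4)m=10$. So $\ell=6$ and $m=5$, which is not a multiple of $e\in\{3,4\}$. Hence some 2-fragment has at most three vertices, and a 3-atom $A$ has size $m\le6$. We distinguish cases by the number of triangles at a vertex.

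\smallskip\emph{Case 1: no triangle.}
Any two closed neighbourhoods share at most two vertices. So all pairs and triples have $f\ge6$, a contradiction.

\smallskip\emph{Case 2: two triangles.}
Then $G$ is the line graph of a triangle-free edge-transitive cubic graph~$H$. Let $U$ be the set of ends of the edges in~$A$. As $N[E(U)]=N[A]$, we have $A=E(U)$ and $\cut(U)=5$. So $3|U|=2m+5$, whence $m=|U|=5$, and $H$ has girth at most five. A 4-cycle of $H$ would give a set with $f\le4$. So $H$ has girth five. Being edge-transitive and not bipartite, it is vertex-transitive, and Theorem~\ref{cubic} applies.

\smallskip\emph{Case 3: one triangle.}
The edges in no triangle form a 2-factor~$\Phi$. Triangles and cycles of $\Phi$ are blocks, and so are their non-empty intersections. Hence:
\begin{itemize}
\item[($*$)] If a cycle of $\Phi$ contains two vertices of a triangle, then $\Phi$ is a Hamilton cycle, and these two vertices are at distance $n/3$ on it.
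\end{itemize}

Suppose that $m=3$, so that $|N[A]|=8$. Two closed neighbourhoods share three vertices if their centres lie in a common triangle, and at most two otherwise. By inclusion--exclusion, $A=\{x,y,z\}$, where $x$ and $y$ lie in a triangle and $N(z)$ consists of the $\Phi$-neighbours $b,b'$ of $x$ and $c,c'$ of~$y$. We may assume that the triangle at $z$ is $zbc$. Then $bxb'z$ is a path in~$\Phi$, and ($*$) gives $n\le9$.

So $m\ge4$ and $n\ge2m+5\ge13$. Let $A$ meet $q$ triangles. These lie in $N[A]$, so $q\in\{2,3\}$. Call the other $m+5-3q$ vertices of $N[A]$ \emph{extra}. An extra vertex has both its $\Phi$-neighbours in~$A$, since otherwise deleting its only neighbour from $A$ would leave a smaller 3-fragment. These two neighbours lie in different triangles. Of the $2m$ ends of $\Phi$-edges at~$A$, exactly $6q-10$ therefore belong to edges between the $q$ triangles.

Let $q=2$, with triangles $T_1,T_2$. Some vertex of $A$ has two extra neighbours, and their other $\Phi$-neighbours lie in one triangle. These two vertices coincide, by ($*$) and $n>12$. So $\Phi$ consists of 4-cycles. Their antipodal map $\sigma$ commutes with~$\Gamma$. As there are at least three extra vertices, the blocks $\sigma(T_1)$ and $T_2$ share two vertices, so they are equal. But a $\Phi$-edge $ab$ with $a\in T_1$ and $b\in T_2$ now gives a $\Phi$-edge $\sigma(a)b$ inside~$T_2$, which is absurd.

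Let $q=3$. At least four edges run between the three triangles, so two of them are joined by a matching of size two or three. Suppose first that it has size two. Then every triangle is joined in this way to three others, at its three different pairs of vertices. The quotient is cubic and arc-transitive, and it is triangle-free as $n>12$. So exactly four edges run between our triangles, and all their ends lie in~$A$. These ends are seven distinct vertices, but $m\le6$.

So the matching has size three. By Claim~1, every triangle is joined in this way to two others. The triangles thus form a cycle of length at least five, on which ours are consecutive. A vertex of $A$ in the first of them then has an extra neighbour with only one neighbour in~$A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
($\Rightarrow$). For $d=4$ this is Proposition~\ref{quartic}. For $d\ge5$ and $n>10$, use Proposition~\ref{kcon}, Lemma~\ref{block} and the proof of Corollary~\ref{prime}.

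Let $d\ge5$ and $n\le10$. If $d>5$, then a 1-atom is a block of size five, which forces $n\ge15$. So $d=5$ and $n=10$, and the smaller side is a pair with $\delta=1$. Apply Lemma~\ref{pair}. As $d$ is odd, the components of $E$ have neither size two nor size ten. So they have size five, and $Z_z$ consists of one of them and a single vertex of the other. Thus $G$ is $K_5\,\square\,K_2$ or~$K_{5,5}$.

($\Leftarrow$). As one side take, respectively, a $K_5$, two non-adjacent vertices, two vertices of a~$K_5$, or the five edges of a pentagon.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} L.~Babai and M.~Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992).
\bibitem{CK} J.~Carmesin and J.~Kurkofka, \emph{Canonical decompositions of 3-connected graphs}, FOCS 2023.
\bibitem{DeVos} M.~DeVos, \emph{The structure of critical product sets}, preprint, 2013.
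\bibitem{DM} M.~DeVos and B.~Mohar, \emph{Small separations in vertex transitive graphs}, arXiv:1110.4885.
\bibitem{EJS} E.~Eiben, R.~Jajcay and P.~\v Sparl, \emph{Symmetry properties of generalized graph truncations}, arXiv:1704.07165.
\bibitem{Gr} D.~J.~Grynkiewicz, \emph{A step beyond Kemperman's structure theorem}, Mathematika \textbf{55} (2009).
\bibitem{Ham} Y.~O.~Hamidoune, \emph{Some additive applications of the isoperimetric approach}, arXiv:0706.0635.
\bibitem{Hyper} Y.~O.~Hamidoune, \emph{Hyper-atoms and the critical pair theory}, arXiv:0805.3522.
\bibitem{HLL} Y.~O.~Hamidoune, A.~Llad\'o and S.~C.~L\'opez, \emph{Vertex-transitive graphs that remain connected after failure of a vertex and its neighbors}, J. Graph Theory \textbf{67} (2011).
\bibitem{HR} Y.~O.~Hamidoune and \O.~J.~R{\o}dseth, \emph{An inverse theorem mod $p$}, Acta Arith. \textbf{92} (2000).
\bibitem{HSZ} Y.~O.~Hamidoune, O.~Serra and G.~Z\'emor, \emph{On the critical pair theory in abelian groups: beyond Chowla's theorem}, arXiv:math/0603478.
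\bibitem{KP} J.~Kurkofka and T.~Planken, \emph{A characterisation of all vertex-transitive finite graphs of connectivity $<5$}, arXiv:2602.09811.
\bibitem{Mader2} W.~Mader, \emph{\"Uber den Zusammenhang symmetrischer Graphen}, Arch. Math. \textbf{21} (1970).
\bibitem{Mader1} W.~Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. \textbf{191} (1971).
\bibitem{Tindell} R.~Tindell, \emph{Connectivity of Cayley digraphs}, in: Combinatorial Network Theory, Kluwer, 1996.
\bibitem{Watkins} M.~E.~Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory \textbf{8} (1970).
\end{thebibliography}

\end{document}
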